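\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Schauder estimates with general exponents]{Schauder estimates with general exponents\\ for equations degenerating on nodal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study continuous solutions of
$$\dv(|u|^aA\nabla w)=0,\qquad\text{where}\qquad \dv(A\nabla u)=0$$
and the nodal set of $u$ may be singular. In two dimensions we prove $C^{k,\alpha}$ estimates for every $k\ge1$ and $A\in C^{k-1,\alpha}$, in the whole range $a>-\min\{1,2/N\}$, where $N$ bounds the vanishing orders of $u$. The estimates are \emph{a posteriori}, and uniform under a doubling condition on $u$. In any dimension we obtain H\"older estimates in the same range, Schauder estimates for $a$ close to $2$ and, for analytic coefficients and every $a>0$, smoothness outside a set of codimension three. The proofs combine a blow-up argument with a Liouville theorem with polynomial source.
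\end{abstract}
\maketitle

\section{Introduction}
The \emph{higher order boundary Harnack principle} of De Silva and Savin \cite{DS} says that the ratio of two positive solutions vanishing on a $C^{k,\alpha}$ boundary is of class $C^{k,\alpha}$. In its version on nodal domains, the boundary is replaced by the zero set $Z(u)$ of a solution to
\begin{equation}\label{equ}
\dv(A\nabla u)=0\qquad\text{in }B_1\subset\R^n.
\end{equation}
This set has a regular part $R(u)$, where $\nabla u\neq0$, and a singular part $S(u)$, where $\nabla u=0$. If $v$ is a second solution with $Z(u)\subseteq Z(v)$, then $w=v/u$ solves the case $a=2$ of
\begin{equation}\label{eqw}
\dv(|u|^aA\nabla w)=0\qquad\text{in }B_1.
\end{equation}

The case $a=2$ is now well understood. Logunov and Malinnikova \cite{LM1,LM2} proved that ratios of harmonic functions are analytic, and Lin and Lin \cite{LL} obtained H\"older continuity for Lipschitz coefficients. Gradient estimates across $S(u)$ were proved in the plane by Terracini, Tortone and Vita \cite{TTV1,TTV}, and \emph{a priori} for product structures by Fioravanti \cite{Fio}. Recently, Vita \cite{V} established Schauder estimates of all orders for the ratio in every dimension.

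Much less is known for other exponents. Across $R(u)$ there is a Schauder theory for every $a>-1$ \cite{TTV1}. Across $S(u)$, the best result is \cite[Theorem 1.4]{TTV}: if $n=2$, $a\ge0$ and $A$ is Lipschitz, continuous solutions satisfy $C^{1,\alpha}$ estimates, uniformly under a bound on the frequency of $u$. For $a<0$ that paper gives an \emph{a priori} H\"older bound. It also gives higher regularity when $\det A$ is constant, with estimates depending on $u$. For $n\ge3$, local boundedness is proved in \cite{TTV2} for part of the range of exponents, and we know of no continuity result with $a\ne0,2$. The proof in \cite{V} uses the uniformly elliptic equation solved by $uw$, which is not available for $a\neq2$.

\subsection{Uniform Schauder estimates in two dimensions}
Fix integers $n\ge2$, $k\ge1$ and real numbers $\alpha\in(0,1)$, $0<\lambda\le\Lambda$, $L,K>0$, $\nu\ge1$. We call these the \emph{data}. Let $\U$ be the class of pairs $(A,u)$ such that
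$$A=A^T,\qquad \lambda\mathbb I\le A\le\Lambda\mathbb I,\qquad \|A\|_{C^{k-1,\alpha}(B_1)}\le L,$$
$u$ solves \eqref{equ}, $\sup_{B_1}|u|=1$, and
\begin{equation}\label{doub}
\sup_{B_R(x)}|u|\le K\Big(\frac Rr\Big)^{\nu}\sup_{B_r(x)}|u|\qquad\text{whenever } 0<r\le R,\ B_R(x)\subseteq B_1.
\end{equation}
We set
$$N:=\lfloor\nu\rfloor,\qquad a_N:=\min\{1,2/N\}.$$
For Lipschitz coefficients \eqref{doub} always holds locally \cite{GL}. In particular, after restriction to $B_{7/8}$ and rescaling, the class $\mathcal S_{N_0}$ of \cite{TTV} lies in $\U$ with $k=1$, any $\alpha$, and $\nu=\overline N_0$. Thus $a_N$ is at least the threshold $a_{\mathcal S}$ of that paper.

Let $a>-a_N$. By a \emph{solution} to \eqref{eqw} we mean a function $w$ which is continuous in $B_1\setminus S(u)$, is locally a limit of smooth functions in the norm of $H^1(|u|^adx)$, and satisfies
\begin{equation}\label{weak}
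\int_{\{\pm u>0\}}|u|^aA\nabla w\cdot\nabla\phi\,dx=0\qquad\text{for every }\phi\in C_c^\infty(B_1).
\end{equation}
This includes the continuous solutions of \cite[Definition 2.3]{TTV}; for $a\ge1$, multiply $\phi$ by a logarithmic cut-off in $u$.

\begin{Theorem}[Schauder estimates of every order in two dimensions]\label{t:plane}
Let $n=2$, $a>-a_N$, $(A,u)\in\U$, and let $w$ be a solution to \eqref{eqw}. Then $w\in C^{k,\alpha}_\loc(B_1)$ and
\begin{equation}\label{schauder}
\|w\|_{C^{k,\alpha}(B_{1/2})}\le C\|w\|_{L^2(B_1,|u|^a)},
\end{equation}
where $C$ depends only on the data and on $a$. Moreover, $A\nabla w\cdot\nabla u=0$ on $R(u)$ and $\nabla w=0$ on $S(u)$.
\end{Theorem}

The regularity is optimal already for $u\equiv1$. So is the range of exponents. For $u=\operatorname{Im}z^N$, the weight is locally integrable exactly when $a>-a_N$. If $-1<a<-2/N$, then $|z|^{-aN}$ is a $C^2$ function with finite energy satisfying \eqref{weak}, and it is not smooth unless $aN$ is an even integer.

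\subsection{Uniform estimates in any dimension}
\begin{Theorem}\label{t:any}
Let $n\ge2$, $a>-a_N$, $(A,u)\in\U$, and let $w$ be a solution to \eqref{eqw}.
\begin{itemize}
\item[(i)] $w$ is locally H\"older continuous in $B_1$ and
$$\|w\|_{C^{0,\alpha_0}(B_{1/2})}\le C\|w\|_{L^2(B_1,|u|^a)},$$
where $\alpha_0\in(0,1)$ and $C$ depend only on the data and on a compact interval $J\subset(-a_N,\infty)$ containing $a$.
\item[(ii)] There are $\eps,C>0$, depending only on the data, such that \eqref{schauder} holds whenever $|a-2|<\eps$.
\item[(iii)] If $A$ is real analytic and $a>0$, then $w\in C^\infty(B_1\setminus\Sigma)$, where $\Sigma\subseteq S(u)$ is a relatively closed set of Hausdorff dimension at most $n-3$ which depends only on $u$.
\end{itemize}
\end{Theorem}

For $a=2$ and Lipschitz coefficients, (ii) is the theorem of \cite{V}; what is new is its stability in $a$. We do not prove \eqref{schauder} for all exponents when $n\ge3$. For $a>0$, Proposition \ref{p:blow} reduces that question to the extension of the next theorem to $\R^n$, which remains open.

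\subsection{Liouville theorem}
For a harmonic polynomial $P\not\equiv0$ in $\R^n$, let
$$\LL_PW:=P\Delta W+a\nabla P\cdot\nabla W.$$
An \emph{entire profile} is a function $W\in C(\R^n)\cap C^\infty(\R^n\setminus S(P))$ of polynomial growth such that $\LL_PW=q$ in $\R^n\setminus S(P)$ for some polynomial $q$. When $n=2$ and $q=0$, we say that $W$ has \emph{no flux} if $\int|P|^a\nabla W\cdot\nabla\phi=0$ for every $\phi\in C_c^\infty(\R^2)$ which is constant near each point of $S(P)$. We write $C^\beta$ for $C^{\lfloor\beta\rfloor,\beta-\lfloor\beta\rfloor}$.

\begin{Theorem}[Liouville theorem with polynomial source]\label{t:liou}
Let $n=2$, $\deg P\le N$, $a>-a_N$, $a\ne0$, and let $W$ be an entire profile. If $a<0$, assume also one of the following:
\begin{itemize}
\item[(a)] $W\in C^\beta_\loc(\R^2)$ for some $\beta\in(\max\{1,-aN\},2)$;
\item[(b)] $q=0$ and $W$ has no flux.
\end{itemize}
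Then $W$ is a polynomial.
\end{Theorem}

For weak solutions with $q=0$ this is \cite[Theorem 1.3]{TTV}. The source $q$ appears when one subtracts polynomials from $w$, and it is the main difficulty at higher orders. The example $P=\operatorname{Im}z^N$, $W=|z|^{-aN}$ shows that an extra condition is needed for $a<0$.

\subsection{Structure of the paper}
Section \ref{s:holder} proves Theorem \ref{t:any} (i), using the chains of balls of \cite{LL} (see also \cite{LM2}). Section \ref{s:schauder} derives the remaining estimates from Liouville theorems, in the spirit of Simon \cite{Sim}. As in \cite{V}, we blow up the error of best polynomial approximation. Here we measure it against $t^{k+\alpha}+\eps t^\beta$ rather than $t^{k+\alpha}$: the second term turns qualitative $C^\beta$ regularity into compactness, so that no regularization scheme is needed. The Liouville theorems are proved in Section \ref{s:liou}.

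\section{Uniform H\"older estimates in any dimension}\label{s:holder}
We write $d\mu=|u|^adx$. Unless stated otherwise, constants in this section depend only on the data and on $J$. A ball $B_r(x)$ is \emph{small} if $r\le\tau(1-|x|)$, where $\tau\in(0,1/2)$ is such a constant, which we decrease finitely many times.

\subsection{Blow-up limits and integrability of the weight}
The \emph{rescaling} of $(A,u)$ on $B_r(x)\subseteq B_1$ is the pair $\big(A(x+r\cdot),u(x+r\cdot)/\sup_{B_r(x)}|u|\big)$, which again belongs to $\U$. Let $(A_j,u_j)$ be rescalings of pairs in $\U$ with $r_j/(1-|x_j|)\to0$. By \eqref{doub} and the classical Schauder and Liouville theorems, along a subsequence $A_j\to A_\infty$ and $u_j\to P$ in $C^1_\loc(\R^n)$. Here $A_\infty$ is constant and $P$ is a polynomial with
$$\dv(A_\infty\nabla P)=0,\qquad \deg P\le N,\qquad \sup_{B_1}|P|=1.$$
We call $P$ a \emph{blow-up limit}. The algebraic set $S(P)$ has dimension at most $n-2$. Hence it disconnects no ball and, by \cite{Won}, $S(P)\cap\overline{B_1}$ is covered by $C\rho^{2-n}$ balls of any radius $\rho\le1$. Also, $\sup_{B_\rho(y)}|P|\ge\rho^N/C$ for $y\in B_1$. In both bounds $C=C(n,N)$.

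The following is a scale invariant form of \cite[Lemma 3.1]{TTV2}.

\begin{Lemma}\label{l:int}
Let $0<\sigma<a_N$. On small balls $B$ one has $\fint_B|u|^{-\sigma}dx\le C(\sup_B|u|)^{-\sigma}$, with $C$ and $\tau$ depending also on $\sigma$.
\end{Lemma}
\begin{proof}
Fix $\rho\in(0,1/2)$. By compactness, there are $\tau,c>0$, depending on $\rho$, such that every rescaling on a small ball has the following property. The set $\{|u|+|\nabla u|<c\}\cap B_1$ is covered by at most $C_0\rho^{2-n}$ balls $B_\rho(y)$, $y\in B_1$, on each of which $\sup|u|\ge\rho^N/C_0$, where $C_0=C_0(n,N)\geq1$.

For $T>0$, let $I_T$ be the supremum of $\fint_{B_1}\min\{|u|^{-\sigma},T\}$ over all these rescalings. The region $\{|u|+|\nabla u|\ge c\}$ contributes at most $C_\rho$, since $\sigma<1$ and $u$ is bounded in $C^{1,\alpha}$. The balls $B_\rho(y)$ are again small in the original variables. Therefore
$$I_T\le C_\rho+C_0^{1+\sigma}\rho^{2-N\sigma}I_T.$$
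Since $N\sigma<2$, we can fix $\rho$ so as to absorb the last term, and then let $T\to\infty$.
\end{proof}

It follows that $Z(u)$ has measure zero, and that $\mu(B)$ is comparable to $|B|(\sup_B|u|)^a$ on small balls. By \eqref{doub}, $\mu$ is doubling on small balls. Moreover, along a blow-up sequence with $a_j\to a$ in $J$, the weights $|u_j|^{a_j}$ are locally equi-integrable and converge to $|P|^a$ in $L^1_\loc$.

\subsection{The regular part of the nodal set}
Near a point $x_0\in R(u)$ with $\partial_nu(x_0)\ne0$, we use the coordinates $\Phi(x)=(x'-x_0',u(x))$ and denote the last one by $y$. The matrix $A$ becomes
\begin{equation}\label{hatA}
\hat A=\big(D\Phi\,A\,D\Phi^T/|\det D\Phi|\big)\circ\Phi^{-1}.
\end{equation}
Let $Q$ be a cube centred at $0$ and $Q^\pm=Q\cap\{\pm y>0\}$. Then \eqref{weak} becomes the case $X=0$ of
\begin{equation}\label{flat}
\int_{Q^\pm}|y|^a(\hat A\nabla v+X)\cdot\nabla\phi=0\qquad\text{for every }\phi\in C_c^\infty(Q).
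\end{equation}
We use two known facts about solutions $v\in H^1(Q^+,y^a)$, $a>-1$, and likewise in $Q^-$.
\begin{itemize}
\item[(R1)] \cite[Theorem 1.1]{TTV1} If $\hat A,X\in C^{l,\alpha}$, then $v$ is locally $C^{l+1,\alpha}$ up to $\{y=0\}$, where $(\hat A\nabla v+X)\cdot e_n=0$. Its norm is at most $C(\|v\|_{L^2(y^a)}+\|X\|_{C^{l,\alpha}})$, with $C$ depending also on $l$, $a$ and $\|\hat A\|_{C^{l,\alpha}}$.
\item[(R2)] If $X=0$ and $v\ge0$, the Harnack inequality holds up to $\{y=0\}$, with a constant depending only on $n$, $J$ and the ellipticity of $\hat A$. This is Moser's theorem for the measure $y^adx'dy$ on the closed half-space, which is doubling and supports a Poincar\'e inequality, uniformly for $a\in J$; see \cite{Stu}.
\end{itemize}
For $a>-1$, $a\ne0$, and $f$ smooth in $Q$, the only smooth solution of $y\partial_yH+aH=f$ is
$$H=T_af:=\frac{f(x',0)}a+\int_0^1s^{a-1}\big(f(x',sy)-f(x',0)\big)\,ds.$$

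\begin{Lemma}\label{l:flat}
Let $a>-1$, $a\neq0$.
\begin{itemize}
\item[(i)] If $G$ is a smooth field in $Q$ and $f=y\dv G+aG\cdot e_n$, then
$$\int_{Q^\pm}|y|^aG\cdot\nabla\phi=\int_{Q^\pm}|y|^a\,T_af\,\partial_y\phi\qquad\text{for every }\phi\in C_c^\infty(Q).$$
\item[(ii)] Let $\hat A$ and $f$ be smooth in $Q$. If $v\in C(Q)$ solves \eqref{flat} on both sides with $X=-(T_af)e_n$, then $v\in C^\infty(Q)$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) Write $G=(G',G_n)$. Integrating by parts in $x'$ and then in $y$, we obtain the identity with
$$H=G_n+y\int_0^1s^a(\dv_{x'}G')(x',sy)\,ds$$
in place of $T_af$. This function is smooth and solves $y\partial_yH+aH=f$.

(ii) By (R1), $v$ is smooth up to $\{y=0\}$ from each side, and $y\dv(\hat A\nabla v)+a\hat A\nabla v\cdot e_n=f$. Apply $\partial_y^l$ at $y=0$. The coefficient of $\partial_y^{l+1}v$ is $(l+a)\hat A_{nn}\ne0$. By induction, all normal derivatives are determined by $v(\cdot,0)$ and $f$, so they agree on the two sides.
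\end{proof}

\subsection{A Sobolev inequality}
\begin{Lemma}\label{l:sob}
There is $p>2$ such that, for every small ball $B$ of radius $r$ and $\phi\in C_c^\infty(B)$,
$$\Big(\fint_B|\phi|^pd\mu\Big)^{2/p}\le C\fint_B\big(r^2|\nabla\phi|^2+\phi^2\big)\,d\mu.$$
\end{Lemma}
\begin{proof}
Rescale so that $B=B_1$. All balls below lie in a fixed dilate of $B$, so we may treat them as small by decreasing $\tau$. Let $\delta(x)=\operatorname{dist}(x,Z(u))$.

\emph{Step 1: chains.} Let $\delta(x)>0$ be bounded. By the Harnack inequality, $|u|$ is comparable to $|u(x)|$ in $B_{3\delta(x)/4}(x)$. There is also a point $x^*$ with
$$|x^*-x|\le\delta(x)/2,\qquad |u(x^*)|\ge(1+c)|u(x)|.$$
Otherwise we would find a blow-up limit $P$ which vanishes somewhere on $\partial B_1$, while $|P|$ has a local maximum at $0$. This is impossible.

Set $x_0=x$ and $x_{i+1}=x_i^*$. If $\delta(x_i)\le2\delta(x)$ for all $i<m$, then $|x_m-x|\le m\delta(x)$, and \eqref{doub} gives $(1+c)^m\le Cm^\nu$. Thus $\delta$ doubles within a bounded number of steps, while each step changes it by a factor in $[1/2,3/2]$.

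Let $x\in B_1\setminus Z(u)$ and $t\in(0,1]$. If $\delta(x)<t$, stop at the first $m$ with $\delta(x_m)\ge t$, and let $D_i=B_{r_i}(x_i)$ with $r_i=3\delta(x_i)/4$. If $\delta(x)\ge t$, take the single ball $D_0=B_{t/2}(x)$. In both cases
$$\sum r_i\le Ct,\qquad |x_i-x|\le Cr_i,\qquad r_m\ge t/2.$$
Consecutive balls share a fixed fraction of their volumes, and $|u|$ is comparable to a constant on each of them.

\emph{Step 2: a pointwise bound.} Let $\mathcal M$ be the maximal function of $|\nabla\phi|$ with respect to $\mu$, over balls of bounded radius, and let $\|\phi\|^2=\fint_{B_1}\phi^2d\mu$. Apply the usual Poincar\'e inequality on the balls $D_i$ and on the dyadic contractions of $D_0$. Since $\mu$ is doubling, we get
$$|\phi(x)|\le Ct\,\mathcal M(x)+C\fint_{D_m}|\phi|\,d\mu\le C\big(t\,\mathcal M(x)+t^{-s}\|\phi\|\big)$$
for some $s>0$. Optimizing in $t$ as in \cite{Hed} gives $|\phi|^p\le C(\mathcal M^2\|\phi\|^{p-2}+\|\phi\|^p)$ with $p=2+2/s$. The maximal theorem in $L^2(\mu)$ concludes the proof.
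\end{proof}

\subsection{Proof of Theorem \ref{t:any} (i)}
By Lemma \ref{l:sob} and Moser's iteration, every solution satisfies, on small balls,
\begin{equation}\label{moser}
\sup_{B_{r/2}(x)}w_+\le C\Big(\fint_{B_r(x)}w_+^2\,d\mu\Big)^{1/2}.
\end{equation}
It remains to find $\tau,\theta>0$ such that $\osc_{B_{r/2}(x)}w\le(1-\theta)\osc_{B_{2r}(x)}w$ on small balls. If there are none, we obtain a blow-up sequence $u_j\to P$, exponents $a_j\in J$, and solutions with $0\le w_j\le1$ in $B_2$ and $\osc_{B_{1/2}}w_j\to1$. Fix $x_*\in B_1\setminus Z(P)$. Replacing $w_j$ with $1-w_j$ if necessary, we may assume that $w_j(x_*)\ge1/2$.

Near each point of $B_2\setminus S(P)$, the $w_j$ satisfy a Harnack inequality which is uniform for large $j$. Off $Z(P)$ this is classical. On $R(P)$, the two one-sided inequalities (R2) combine because $w_j$ is continuous. Since $B_2\setminus S(P)$ is connected, for every compact $E\subset\overline{B_1}\setminus S(P)$ there is $c_E>0$ with $w_j\ge c_E$ on $E$ for large $j$.

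By equi-integrability we can choose $E$ so that $\mu_j(B_1\setminus E)/\mu_j(B_1)$ is as small as we like. Then \eqref{moser}, applied to $c_E-w_j$, gives $w_j\ge c_E/2$ in $B_{1/2}$. This is a contradiction. \qed

\section{A posteriori Schauder estimates}\label{s:schauder}
Throughout this section $\kappa:=k-1+\alpha$.

\subsection{Polynomial approximation of the weight}
We need a uniform version of the expansions of Han \cite{Han}.

\begin{Lemma}\label{l:approx}
Let $(A_t,u_t)$ be the rescaling of $(A,u)\in\U$ on $B_t(0)$, and let $\tilde A_t$ be the Taylor polynomial of $A_t$ of degree $k-1$ at $0$. There are polynomials $P_t$ of degree at most $N+k$ such that, for $R\ge1$ and $t\le t_0(R)$,
$$\|A_t-\tilde A_t\|_{L^\infty(B_R)}+\|u_t-P_t\|_{C^1(B_R)}\le C_Rt^\kappa.$$
Here $t_0(R)$ and $C_R$ depend only on $R$ and the data.
\end{Lemma}
\begin{proof}
The first bound is Taylor's formula. Let $m=N+k$, let $P_t$ be a best approximation of $u_t$ in $L^\infty(B_1)$ of degree at most $m$, and let $e(t)$ be the error. For small $t$ the matrix $\tilde A_t$ is uniformly elliptic in $B_1$, and
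$$\dv\big(\tilde A_t\nabla(u_t-P_t)\big)=\dv X-g,\qquad X=(\tilde A_t-A_t)\nabla u_t,\quad g=\dv(\tilde A_t\nabla P_t).$$
We have $\|X\|_{C^{0,\alpha}(B_{3/4})}\le Ct^\kappa$, and $g$ is a polynomial of bounded degree. Test with $g$ times a cut-off function, moving all derivatives onto the test function. This shows that every norm of $g$ is at most $C(e(t)+t^\kappa)$.

Now write $u_t-P_t=v+h$, where $\dv(\tilde A_t\nabla v)=\dv X$ in $B_{3/4}$ with zero boundary values. Then
\begin{equation}\label{split}
\|v\|_{C^1(B_{3/4})}\le Ct^\kappa,\qquad \|h\|_{C^{m+1}(B_{1/2})}\le C(e(t)+t^\kappa).
\end{equation}
Taylor's formula for $h$ and \eqref{doub} give, for $\theta\le1/2$,
$$e(\theta t)\le C\theta^{m+1-\nu}e(t)+C\theta^{-\nu}t^\kappa.$$
Since $m+1-\nu>\kappa$, iteration with a small $\theta$ yields $e(t)\le Ct^\kappa$. To conclude, use \eqref{split} at scale $2Rt$ and compare the two polynomials on the smaller ball.
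\end{proof}

\subsection{The blow-up argument}
\begin{Proposition}\label{p:blow}
Let $\beta\in(0,k)\setminus\Z$, $(A^j,u^j)\in\U$ and $a_j\to a>-a_N$, with $a\ne0$. Let $w^j\in C^\beta(\overline{B_1})$ be solutions with exponents $a_j$ such that $|w^j|\le1$ and
$$\|w^j\|_{C^{k,\alpha}(B_{1/2})}\to\infty,$$
the value $+\infty$ being allowed. Then, up to a linear change of variables, there are a harmonic blow-up limit $P$ of the $u^j$ and an entire profile $W\in C^\beta_\loc(\R^n)$ which is not a polynomial. If $n=2$, $k=1$ and $\deg P\ge2$, we can take $W$ with $q=0$ and no flux.
\end{Proposition}
\begin{proof}
Let $E(w;x,r)$ be the distance in $L^\infty(B_r(x))$ from $w$ to the polynomials of degree at most $k$. We use Campanato's theorem \cite{Cam}: for non-integer $\gamma\in(0,k+1)$, bounds on $\sup|w|$ and on $\sup r^{-\gamma}E(w;x,r)$ give an interior $C^\gamma$ bound.

\emph{Step 1: choice of the scales.} For $\eps>0$ let $h_\eps(t)=t^{k+\alpha}+\eps t^\beta$ and
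$$M_\eps(w)=\sup_{x\in B_1,\ 0<t\le1}\frac{E(w;x,t(1-|x|))}{h_\eps(t)}.$$
This is finite for $w\in C^\beta(\overline{B_1})$, and a bound independent of $\eps$ controls the $C^{k,\alpha}(B_{1/2})$ norm. So there are $\eps_j>0$ with $M_j:=M_{\eps_j}(w^j)\to\infty$. Choose $x_j,t_j$ such that, with $r_j=t_j(1-|x_j|)$,
$$\omega_j:=E(w^j;x_j,r_j)\ge\tfrac12M_jh_{\eps_j}(t_j)\ge\tfrac12M_jt_j^{k+\alpha}.$$
Since $\omega_j\le1$, we have $t_j\to0$. Let $(A_j,u_j)$ be the rescaling on $B_{r_j}(x_j)$. Along a subsequence it converges to $(A_\infty,P)$. Put $w_j=w^j(x_j+r_j\cdot)$, let $p_{j,R}$ be a best approximation of $w_j$ on $B_R$, and set
$$W_j=\frac{w_j-p_{j,1}}{\omega_j},\qquad \pi_j=\frac{p_{j,1}-p_{j,1}(0)}{\omega_j}.$$
Then $V_j:=W_j+\pi_j$ solves the rescaled equation, and $E(W_j;0,1)=\sup_{B_1}|W_j|=1$.

\emph{Step 2: compactness.} We have $h_\eps(st)\le\max\{s^\beta,s^{k+\alpha}\}h_\eps(t)$. Hence
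$$E(W_j;x,s)\le C\max\{s^\beta,s^{k+\alpha}\}\qquad\text{for }|x|,s\le1/(2t_j).$$
In particular $|p_{j,2R}-p_{j,R}|\le C\omega_jR^{k+\alpha}$ in $B_R$ for $R\geq1$. Summing over dyadic radii, we find for $1\le R\le1/(4t_j)$
\begin{equation}\label{sum}
\sup_{B_R}|W_j|\le CR^{k+\alpha},\qquad \sup_{B_1}|\nabla\pi_j|\le CR^\kappa+\frac C{\omega_jR}.
\end{equation}
The last term comes from $\sup_{B_R}|p_{j,R}|\le2$. Thus $W_j$ is bounded in $C^\beta_\loc$ and, along a subsequence, converges locally uniformly to some $W\in C^\beta_\loc(\R^n)$. The limit satisfies $|W|\le C(1+|x|)^{k+\alpha}$ and $E(W;0,1)=1$, so it is not a polynomial.

Let $\|\cdot\|$ be any norm on polynomials of bounded degree. Taking $R=\rho/t_j$ in \eqref{sum} gives $t_j^\kappa\|\pi_j\|\le C\rho^\kappa+C/(\rho M_j)$ for every small $\rho$. Therefore
\begin{equation}\label{small}
t_j^\kappa\|\pi_j\|\to0.
\end{equation}

\emph{Step 3: the equation off $Z(P)$.} Apply Lemma \ref{l:approx}, with $t=t_j$, to the rescaling of $(A^j,u^j)$ on $B_{1-|x_j|}(x_j)$. We get polynomials $\tilde A_j\to A_\infty$ and $P_j\to P$. Define the polynomials of bounded degree
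$$q_j:=-P_j\dv(\tilde A_j\nabla\pi_j)-a_j\tilde A_j\nabla P_j\cdot\nabla\pi_j.$$
Let $D$ be a ball whose closure does not meet $Z(P)$. By Lemma \ref{l:approx} and \eqref{small},
$$\dv(|u_j|^{a_j}A_j\nabla W_j)=|P_j|^{a_j}\frac{q_j}{P_j}+\dv X_j\quad\text{in }D,\qquad \|X_j\|_{L^\infty(D)}\to0.$$
We claim that $q_j$ is bounded. If $\|q_j\|\to\infty$ along a subsequence, the Caccioppoli inequality shows that $W_j/\|q_j\|\to0$ weakly in $H^1_\loc(D)$. Then a limit of $q_j/\|q_j\|$ vanishes in $D$, which is absurd. So we may assume that $q_j\to q$. In the limit, $W$ is smooth off $Z(P)$, and there
\begin{equation}\label{limit}
P\dv(A_\infty\nabla W)+aA_\infty\nabla P\cdot\nabla W=q.
\end{equation}

\emph{Step 4: smoothness across $R(P)$.} Let $x_0\in R(P)$, say with $\partial_nP(x_0)\ne0$. Near $x_0$, the maps
$$\Phi_j=(x'-x_0',u_j),\qquad \Psi_j=(x'-x_0',P_j)$$
are diffeomorphisms whose images contain a fixed cube $Q$. They differ by $O(t_j^\kappa)$ in $C^1$, and $\Psi_j\to\Psi=(x'-x_0',P)$ smoothly. Let $\hat A_j$ and $\check A_j$ be the matrices \eqref{hatA} associated with $(A_j,\Phi_j)$ and $(\tilde A_j,\Psi_j)$. They also differ by $O(t_j^\kappa)$. Set
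$$v_j=V_j\circ\Phi_j^{-1}-\pi_j\circ\Psi_j^{-1},\qquad G_j=\check A_j\nabla(\pi_j\circ\Psi_j^{-1}).$$
By \eqref{small}, $v_j\to v:=W\circ\Psi^{-1}$ uniformly, and $v_j$ solves \eqref{flat} with exponent $a_j$, matrix $\hat A_j$ and $X=G_j+o(1)$ in $L^\infty$.

The fields $G_j$ may be unbounded. However, a change of variables gives
$$y\dv G_j+a_jG_j\cdot e_n=-f_j,\qquad f_j=\frac{q_j}{|\det D\Psi_j|}\circ\Psi_j^{-1},$$
and $f_j$ converges smoothly to some $f$. By Lemma \ref{l:flat} (i), we may replace $G_j$ with the convergent fields $-(T_{a_j}f_j)e_n$. The Caccioppoli inequality now bounds $\nabla v_j$ locally in $L^2(|y|^{a_j})$, up to $\{y=0\}$.

We can therefore pass to the limit in \eqref{flat}; the strip $\{|y|<s\}$ contributes $O(s^{(1+a_j)/2})$. The limit $v$ has finite energy, so it is locally in $H^1(Q^\pm,|y|^a)$ by the density of smooth functions \cite[Proposition 3.5]{TTV2}. Lemma \ref{l:flat} (ii) shows that $v$ is smooth. Thus $W$ is smooth and solves \eqref{limit} off $S(P)$. A linear change of variables turns $A_\infty$ into $\mathbb I$.

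\emph{Step 5: the case $n=2$, $k=1$, $\deg P\ge2$.} Here $\pi_j=b_j\cdot x$ and $q_j=-a_j\tilde A_j\nabla P_j\cdot b_j$. No directional derivative of a planar harmonic polynomial of degree at least two vanishes identically. Since $q_j$ is bounded, so is $b_j$. Along a subsequence, $V_j\to V=W+b\cdot x$ locally uniformly.

By the Caccioppoli inequality, $\nabla V_j$ is locally bounded in $L^2(|u_j|^{a_j})$. The weights are equi-integrable, so the weak formulation passes to the limit: $\int|P|^aA_\infty\nabla V\cdot\nabla\phi=0$ for all test functions. We replace $W$ with $V$.
\end{proof}

\subsection{Proof of Theorem \ref{t:plane}}
For $a=0$ the estimate is classical, so let $a\neq0$. By Theorem \ref{t:any} (i), rescaling and covering, it suffices to bound $\|w\|_{C^{k,\alpha}(B_{1/2})}$ uniformly among solutions with $|w|\le1$ and $w\in C^\beta(\overline{B_1})$. Here $\beta$ is any exponent for which local $C^\beta$ regularity is already known. If no such bound exists, Proposition \ref{p:blow} gives a non-polynomial entire profile $W$.

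If $k=1$, take $\beta=\alpha_0$. For $a>0$, Theorem \ref{t:liou} gives a contradiction at once. For $a<0$ it applies as well: either $\deg P\le1$, so that $W$ is smooth and (a) holds, or we can arrange (b).

If $k\ge2$, then $A$ is Lipschitz. By the case $k=1$, solutions are locally $C^\beta$ for every $\beta<2$. Since $-aN<2$, we can choose $\beta$ as in (a), and again we reach a contradiction.

The condition on $R(u)$ follows from (R1). A blow-up limit centred at $x_0\in S(u)$ is singular at $0$, so its nodal curves have two independent normals. These are limits of normals to $R(u)$ at points tending to $x_0$. Hence $A(x_0)\nabla w(x_0)=0$. \qed

\subsection{Proof of Theorem \ref{t:any} (ii) and (iii)}
Take $\beta=\alpha_0$, which is uniform for $a\in[1,3]$. If (ii) fails, we can apply Proposition \ref{p:blow} with $a_j\to2$. This contradicts Proposition \ref{p:liou} (i) below.

For (iii), let $\Sigma$ be the set of points of $S(u)$ near which $S(u)$ is not an analytic $(n-2)$-manifold with constant vanishing order. This set is relatively closed. The analytic set $S(u)$ has dimension at most $n-2$, and on each $(n-2)$-dimensional stratum the vanishing order is constant outside a proper analytic subset. So $\dim\Sigma\le n-3$.

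Rescale on a ball whose closure lies in $B_1\setminus\Sigma$. We claim that every blow-up limit of $u$, with centres $x_j\to y$ and radii $r_j$, is invariant along a subspace of codimension two. If $y\notin S(u)$, the limit is affine.

If $y\in S(u)$ has vanishing order $e$, all derivatives of order less than $e$ vanish on $S(u)$ near $y$. So the leading Taylor polynomial $P_y$ is invariant along $T_yS(u)$, and $S(P_y)=T_yS(u)$. Let $y_j\in S(u)$ be nearest to $x_j$, let $\delta_j=|x_j-y_j|$, and pass to a subsequence. If $\delta_j/r_j$ is bounded, the limit is a multiple of a translate of $P_y$. If $\delta_j/r_j\to\infty$, then $\delta_j^{-e}u(y_j+\delta_j\cdot)\to P_y$ in $C^2_\loc$, while $(x_j-y_j)/\delta_j$ tends to a point outside $S(P_y)$. In this case the limit is affine.

The claim follows. Propositions \ref{p:blow} and \ref{p:liou} (ii), applied to the constant sequence $w^j=w$, now show that $w\in C^{k,\alpha}(B_{1/2})$ for every $k$. \qed

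\section{Liouville theorems}\label{s:liou}
We first prove Theorem \ref{t:liou}. It is classical for constant $P$, so let $d=\deg P\ge1$; note that $ad>-2$. After a rotation and multiplication by a constant, $P=\operatorname{Im}F$, where $F$ is a monic polynomial in $z$. Near infinity,
$$\xi=re^{i\theta}=F^{1/d}=z+O(1)$$
is a conformal coordinate. In it, $\LL_P=|d\xi/dz|^2\LL_0$, where $\LL_0$ is the operator associated with $\operatorname{Im}\xi^d$. A direct computation gives
\begin{equation}\label{modes}
2i\,\LL_0(r^\sigma e^{il\theta})=r^{\sigma+d-2}\Big(\Gamma_\sigma(l)e^{i(l+d)\theta}-\Gamma_\sigma(-l)e^{i(l-d)\theta}\Big),
\end{equation}
where $\Gamma_\sigma(l):=(\sigma-l)(\sigma+l+ad)$.

\subsection{Removing the source}
We use the Mellin transform, as in the theory of conical points \cite{Kon}.

\begin{Lemma}\label{l:source}
If $W$ is an entire profile with source $q$, then $q=\LL_Pp$ for some polynomial $p$.
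\end{Lemma}
\begin{proof}
Let $q\neq0$, let $q_m$ be its homogeneous part of top degree $m$, and put $\gamma=m+2-d$. Let $\mathcal H_\gamma$ be the space of homogeneous polynomials of degree $\gamma$, with $\mathcal H_\gamma=\{0\}$ if $\gamma<0$. It suffices to prove that $q_m=\LL_0p$ for some $p\in\mathcal H_\gamma$. Indeed, viewing $p$ as a polynomial in the original variables, $W-p$ is then an entire profile whose source has lower degree, and we can iterate. We may allow complex coefficients and take real parts.

For a sequence $g=(g_j)_{j\in\Z}$ and $f=\sum f_je^{ij\theta}$, write $\langle g,f\rangle=\sum g_jf_j$. On the unit circle, the elements of $\mathcal H_m$ have their modes in
$$I=\{j:|j|\le m,\ j\equiv m \bmod 2\}.$$
By duality, we must show that $\langle g,q_m\rangle=0$ for every $(g_j)_{j\in I}$ annihilating $\LL_0\mathcal H_\gamma$. By \eqref{modes}, such a $g$ is characterized by the relations
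\begin{equation}\label{rec}
\Gamma_\sigma(l)\,g_{l+d}=\Gamma_\sigma(-l)\,g_{l-d}
\end{equation}
for $\sigma=\gamma$, $|l|\le\gamma$ and $l\equiv\gamma\bmod2$. In these, the terms with index outside $I$ have zero coefficient. The relations only couple indices congruent modulo $2d$. We may thus assume that $g$ is supported in one residue class, and that $g_{j_0}\ne0$ for some $j_0\in I$.

\emph{Step 1: extension of $g$.} Set $g_{j_0}(\sigma)=g_{j_0}$. Define $g_j(\sigma)$ on the whole class by solving \eqref{rec} upwards and downwards from $j_0$, and set $g_j(\sigma)=0$ on the other classes. We claim that no denominator vanishes at $\sigma=\gamma$. By symmetry we only consider the upward direction.

The denominators are $\Gamma_\gamma(l)$ with $l\in j_0+d+2d\Z$ and $l\ge j_0+d\ge2-\gamma$. Their second factor is at least $2+ad>0$. So we only need to exclude that $l=\gamma$ occurs. If it does, then $\gamma\ge1$, and \eqref{rec} at $l=\gamma$ reads $0=2\gamma ad\,g_{\gamma-d}$. Hence $g_{\gamma-d}=0$. For $2-\gamma\le l\le\gamma-2$ we have
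$$\Gamma_\gamma(-l)=(\gamma+l)(\gamma-l+ad)\ne0.$$
So \eqref{rec} propagates this zero down to $g_{j_0}$, a contradiction.

The $g_j(\sigma)$ are therefore holomorphic near $\gamma$ and outside the discrete set $\mathcal D=\Z\cup(\Z-ad)$. They satisfy \eqref{rec} for all $l\in\Z$, and $g_j(\gamma)=g_j$ for $j\in I$. Since $\Gamma_\sigma(-l)/\Gamma_\sigma(l)=1+O(1/|l|)$, they grow at most polynomially in $j$, locally uniformly in $\sigma$.

\emph{Step 2: Mellin transform.} For large $r$,
$$\LL_0W=|dz/d\xi|^2q(z(\xi))=q_m(\xi)+O(r^{m-1}),$$
and the error bound is stable under $r\partial_r$ and $\partial_\theta$. Apply Lemma \ref{l:flat} (i), (R1) and interior estimates on rescaled dyadic annuli. They show that all the functions $(r\partial_r)^i\partial_\theta^lW$ are $O(r^M)$, for one fixed $M$. Let $\chi(r)$ be a cut-off function supported near infinity and equal to $1$ for large $r$, and set
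$$f(\sigma,\theta)=\int_0^\infty\LL_0(\chi W)(r,\theta)\,r^{2-d-\sigma}\,\frac{dr}r.$$
On the half-plane $\operatorname{Re}\sigma>\gamma-1$, this extends as $q_m(e^{i\theta})/(\sigma-\gamma)$ plus a holomorphic function with values in $C^\infty(\mathbb S^1)$.

For large $\operatorname{Re}\sigma$, let $c_l(\sigma)$ be the Fourier coefficients of $\int_0^\infty\chi Wr^{-\sigma-1}dr$. They decay rapidly in $l$. Integration by parts in $r$, \eqref{modes} and \eqref{rec} give
$$2i\,\langle g(\sigma),f(\sigma,\cdot)\rangle=\sum_lc_l(\sigma)\big(\Gamma_\sigma(l)g_{l+d}(\sigma)-\Gamma_\sigma(-l)g_{l-d}(\sigma)\big)=0.$$
By analytic continuation, the left-hand side vanishes on $\{\operatorname{Re}\sigma>\gamma-1\}\setminus\mathcal D$. Its residue at $\gamma$ is $2i\langle g,q_m\rangle$, which is therefore zero.
\end{proof}

\subsection{Proof of Theorem \ref{t:liou}}
By Lemma \ref{l:source}, after subtracting a polynomial we may assume that $q=0$. Then $\nabla W\cdot\nabla P=0$ on $R(P)$, and $|P|^a\nabla W$ is divergence free off $S(P)$ in the sense of distributions.

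\emph{Step 1: $W$ has no flux.} In case (b) this is assumed. Otherwise, let $z_0\in S(P)$ have vanishing order $e\le d$, and use the conformal coordinate $\zeta=(F-F(z_0))^{1/e}$. By the equation, the mean of $W$ on $\{|\zeta|=\rho\}$ with weight $|P|^a$ is $c_0+c_1\rho^{-ae}$. The flux through this curve is a multiple of $c_1$.

If $a>0$, then $c_1=0$ because $W$ is bounded near $z_0$. In case (a), $\nabla W(z_0)=0$, because the nodal curves through $z_0$ have distinct tangents. So the mean is $W(z_0)+O(\rho^\beta)$ with $\beta>-ae>0$, and again $c_1=0$.

\emph{Step 2: expansion at infinity.} Let $C_l$ be the Gegenbauer polynomials of parameter $a/2$, normalized by $C_l(\pm1)=(\pm1)^l$. The functions
$$Y_l=|F|^lC_l(\operatorname{Re}F/|F|)=r^{ld}C_l(\cos d\theta)$$
are polynomials with $\LL_PY_l=0$. By Step 1, they have no flux. On each sector $\{j\pi<d\theta<(j+1)\pi\}$, the $C_l(\cos d\theta)$ form a complete orthogonal system for the weight $|\sin d\theta|^a$. Since $W$ is smooth up to the sides, where $\partial_\theta W=0$, separation of variables gives, for large $r$,
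$$W=\sum_{l\ge0}\big(b_{jl}\,r^{ld}+c_{jl}\,r^{-(l+a)d}\big)C_l(\cos d\theta).$$
By polynomial growth, only finitely many $b_{jl}$ are nonzero. The sum of the terms containing $c_{jl}$, $l\ge1$, is $O(r^{-(1+a)d})$ in weighted $L^2$ mean. By (R1) and interior estimates, it tends to zero uniformly on the closed sector.

Now use the continuity of $W$ across the sides. It forces $b_{jl}=b_l$ to be independent of $j$. If $a<0$, then $0<-ad<d$, and it forces $c_{j0}$ to be independent of $j$ too. In that case the flux through large circles is a nonzero multiple of $c_{j0}$, so $c_{j0}=0$. In all cases,
$$V:=W-\sum_lb_lY_l$$
has no flux and tends to zero at infinity.

\emph{Step 3: conclusion.} Let $\psi$ be smooth and nondecreasing, locally constant near the finite set $\mathcal E=V(S(P))\cup\{0\}$, with $\psi(0)=0$. Then $\psi(V)$ is admissible in the no flux condition, and so
$$\int|P|^a\psi'(V)|\nabla V|^2=0.$$
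Hence $\nabla V=0$ wherever $V\notin\mathcal E$. Since $V$ is continuous and vanishes at infinity, $V\equiv0$. \qed

\subsection{Higher dimensions}
\begin{Proposition}\label{p:liou}
Let $n\ge2$. Every entire profile is a polynomial in each of the following cases:
\begin{itemize}
\item[(i)] $a=2$;
\item[(ii)] $a>0$ and $P$ depends only on $z=(x_1,x_2)$.
\end{itemize}
\end{Proposition}
\begin{proof}
(i) We argue as in \cite{TTV2,V}. We have $\Delta(PW)=q$ off $S(P)$. This set has locally finite $(n-2)$-dimensional measure, so it is removable for bounded functions. Hence $PW$ is a polynomial, and it vanishes on $Z(P)$. By Murdoch's lemma \cite{Mur}, a nonzero harmonic polynomial divides every polynomial vanishing on its zero set. So $W$ is a polynomial.

(ii) Write $x=(z,t)$ and mollify $W$ in $t$. Every $t$-derivative $V$ of order greater than $\deg q$ is locally bounded and solves $\LL_PV=0$ off $S(P)$. A cut-off function at distance $\rho$ from $S(P)$ has local weighted energy $O(\rho^{2a})$. So the Caccioppoli inequality holds across $S(P)$. Iterating it,
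$$\int_{B_R}|P|^a|\nabla_t^mV|^2\le C_mR^{-2m}\int_{B_{2^mR}}|P|^aV^2.$$
As $R\to\infty$, the right-hand side tends to zero for some $m$ independent of the mollifier. Thus $W=\sum_\iota W_\iota(z)t^\iota$ is a polynomial in $t$. Comparing coefficients,
$$\LL_PW_\iota=q_\iota-P\sum_i(\iota_i+2)(\iota_i+1)W_{\iota+2e_i}.$$
By downward induction on $|\iota|$ and Theorem \ref{t:liou}, every $W_\iota$ is a polynomial.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Cam} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa 18 (1964).
\bibitem{DS} D. De Silva, O. Savin, \emph{A note on higher regularity boundary Harnack inequality}, Discrete Contin. Dyn. Syst. 35 (2015).
\bibitem{Fio} G. Fioravanti, \emph{A priori regularity estimates for ratio of solutions to elliptic equations with a product structure of two-dimensional nodal sets}, arXiv:2605.23666.
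\bibitem{GL} N. Garofalo, F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986).
\bibitem{Han} Q. Han, \emph{Schauder estimates for elliptic operators with applications to nodal sets}, J. Geom. Anal. 10 (2000).
\bibitem{Hed} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972).
\bibitem{Kon} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967).
\bibitem{LL} F. Lin, Z. Lin, \emph{Boundary Harnack principle on nodal domains}, Sci. China Math. 65 (2022).
\bibitem{LM1} A. Logunov, E. Malinnikova, \emph{On ratios of harmonic functions}, Adv. Math. 274 (2015).
\bibitem{LM2} A. Logunov, E. Malinnikova, \emph{Ratios of harmonic functions with the same zero set}, Geom. Funct. Anal. 26 (2016).
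\bibitem{Mur} B. H. Murdoch, \emph{A theorem on harmonic functions}, J. London Math. Soc. 39 (1964).
\bibitem{Sim} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).
\bibitem{Stu} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces III. The parabolic Harnack inequality}, J. Math. Pures Appl. 75 (1996).
\bibitem{TTV1} S. Terracini, G. Tortone, S. Vita, \emph{Higher order boundary Harnack principle via degenerate equations}, Arch. Ration. Mech. Anal. 248 (2024).
\bibitem{TTV2} S. Terracini, G. Tortone, S. Vita, \emph{A priori H\"older estimates for equations degenerating on nodal sets}, arXiv:2507.18991.
\bibitem{TTV} S. Terracini, G. Tortone, S. Vita, \emph{A priori regularity estimates for equations degenerating on nodal sets}, arXiv:2404.06980.
\bibitem{V} S. Vita, \emph{Schauder estimates for ratios of elliptic solutions under zero set inclusion}, arXiv:2610.28077.
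\bibitem{Won} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. 159 (1993).
\end{thebibliography}

\end{document}
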